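\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Super-quadratic potentials]{Super-quadratic potentials with \\ smooth fundamental solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

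\begin{abstract}
Yajima's conjecture asserts that the fundamental solution of the Schr\"odinger equation is nowhere $C^1$ if the potential is super-quadratic. We show that super-quadratic growth does not have this consequence in any dimension $n\geq 2$. For each $2<m<4$ we give an explicit smooth potential, comparable to $\jap{x}^m$, whose fundamental solution is $C^\infty$ at all times $t\neq0$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the operator $H=-\Delta+V(x)$ on $\R^n$, where $V$ is a smooth real potential growing faster than $|x|^2$, and its fundamental solution $E(t,x,y)$, that is, the distribution kernel of $e^{-itH}$. Yajima \cite{Y} proved that $E$ is smooth for $t\neq0$ if $V$ is sub-quadratic. He also proved that in one dimension $E$ is nowhere $C^1$ if $V$ is super-quadratic and satisfies certain convexity and derivative conditions. The extension of the second statement to higher dimensions is known as Yajima's conjecture (see \cite{KNT}). With ``super-quadratic'' understood as a growth condition, it reads:

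\begin{conj}
If $V(x)\geq C|x|^{2+\eps}$ for large $|x|$ with some $C,\eps>0$, then $E$ is nowhere $C^1$ as a function of $(t,x,y)$.
\end{conj}

We disprove this statement for every $n\geq2$, using a potential with thin walls along a spiral. We write $x=(x',x'')\in\R^2\times\R^{n-2}$, and let $(r,\theta)$ be the polar coordinates of $x'$. We fix $\zeta_0\in C^\infty(\R;[0,1])$ which vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$.

\begin{ass}\label{ass}
Let $n\geq2$, $2<m<4$ and $-m/2<\rho<4/3-m/2$. The numbers $\delta$ and $\nu$ satisfy
\begin{equation}\label{par}
m-2<2\delta<\nu<\min\Bigl(2,\ \frac m4-\frac{3\rho}{2}\Bigr),
\end{equation}
and we set $\kappa=1-\delta-\rho$ and $\sigma=\theta-r^\delta$. The potential is
\[
V=\eps_0\jap{r}^m+W+U,\qquad
W=\frac{\zeta_0(r)\,r^m}{1+r^{2\kappa}\sin^2\sigma},
\]
where $0<\eps_0\leq1$. Here $U=0$ if $n=2$, and for $n\geq3$,
\[
U=\frac{\jap{x''}^m}{1+S},\qquad
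S=\biggl(\frac{r^2+\jap{x''}^{-m}}{\jap{x''}^2}\biggr)^{\delta/6}.
\]
\end{ass}

The conditions on $m$ and $\rho$ guarantee that \eqref{par} can be satisfied. Note that \eqref{par} implies $0<\delta<1$, $\nu<m$ and $\kappa>0$. The result reads as follows.

\begin{thm}\label{main}
Let $V$ be as in Assumption~\ref{ass}, with $\eps_0$ sufficiently small. Then $E\in C^\infty((\R\setminus\{0\})\times\R^n\times\R^n)$.
\end{thm}

\begin{cor}\label{cor}
For every $n\geq2$ and $2<m<4$ there is $V\in C^\infty(\R^n;\R)$ such that
\[
C^{-1}\jap{x}^m\leq V(x)\leq C\jap{x}^m,\qquad
|\pa^\alpha V(x)|\leq C_\alpha\jap{x}^{m+m|\alpha|/2},
\]
and whose fundamental solution is smooth for $t\neq0$. If $n=2$, then for any given $\rho<4/3-m/2$ we may require in addition that
\[
|\pa^\alpha V(x)|\leq C_\alpha\jap{x}^{m-\rho|\alpha|}\quad\text{for all }\alpha .
\]
\end{cor}

\begin{rem}
For $n=2$ and $m<8/3$ we may take $\rho>0$. Thus the conjecture fails even for positive elliptic symbols in a H\"ormander class $S^m_\rho$. On the other hand, our potentials are not convex, and they are not symbols of type $\rho=1$. We do not decide the conjecture under either of these additional hypotheses, nor for potentials with $V\geq C|x|^4$.
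\end{rem}

\begin{rem}
The following heuristic picture is not used in the proof. A particle of energy $R^m$ passes over the walls $\{\sin\sigma=0\}$ in $r\ll R$, and it is reflected by those in $r\gtrsim R$. To move further out it has to follow a spiral channel of length about $R^{1+\delta}$. Since its speed is about $R^{m/2}\ll R^{1+\delta}$, it does not reach the part of the channel where $\eps_0\jap r^m$ would turn it back. The walls are tangent to a vector field which expands all distances. Hence the momentum along this field increases, and it soon becomes too large for the particle to return to a compact set. The term $U$ pushes the particle away from the axis $\{x'=0\}$.
\end{rem}

The regularity of $E$ is well understood for potentials of at most quadratic growth; see Fujiwara \cite{F}, Zelditch \cite{Z}, Yajima \cite{Y} and Doi \cite{D}. For variable coefficients, smoothing along non-trapped rays is studied by Craig, Kappeler and Strauss \cite{CKS} and by Nakamura \cite{N}. Taira \cite{T} shows that the fundamental solution on a manifold remains smooth under mild trapping. For super-quadratic potentials, Yajima and Zhang \cite{YZ} prove a time-averaged gain of $1/m$ derivatives when $V$ is an elliptic classical symbol of order $m$. The work closest to ours is by Kato, Nakahashi and Tadano \cite{KNT}, who prove the non-smoothness of $E$ for a class of spherically symmetric super-quadratic potentials. To our knowledge, no super-quadratic potential with a smooth fundamental solution was known.

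Our strategy comes from the regularity argument of Nakamura and Taira \cite{NT}, which is based on \cite{N}. They pair a Schr\"odinger evolution with an observable built from an escape function, which is monotone in time up to negligible errors. They then let the time grow as a power of the frequency, so that an exponential damping factor overcomes all polynomial losses. Escape is required only in the part of the phase space where the solution can be singular. We argue in the same way, but we insert the damping by hand, in the region that the solution does not reach. The new difficulty is that our escape function has the wrong sign on the crests of the walls. We show that states in a narrow energy window carry very little mass there.

Several other ideas are borrowed. The abstract escape estimate is a quantitative version of those of Mourre \cite{M} and of Hunziker, Sigal and Soffer \cite{HSS}. Expanding vector fields are classical multipliers in obstacle scattering (see \cite{MRS}), and multipliers centered at the top of a barrier are used for black holes (see, e.g., \cite{BS}). The passage through the wave equation is due to Cheeger, Gromov and Taylor \cite{CGT}. Coiling a long channel into a small region is the idea of Simon's ``jelly roll'' \cite{S}.

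Section~\ref{pre} collects notation and standard facts. Theorem~\ref{main} is proved in Section~\ref{proof}. There, Subsection~\ref{slow} shows that the walls slow down the propagation, Subsection~\ref{comm} gives the positive commutator estimate, and Subsection~\ref{esc} combines the two. The bound on the mass carried by the walls is proved in Appendix~\ref{appa}, and the abstract escape estimate in Appendix~\ref{appb}.

\section{Preliminary}\label{pre}

We write $\jap{x}=(1+|x|^2)^{1/2}$. The inner product and norm of $L^2(\R^n)$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\|\cdot\|$ also denotes the operator norm. The gradients in $x'$ and $x''$ are $\nabla'$ and $\nabla''$. Throughout, $R$ is a large parameter.

For $r\geq1$ and $\alpha\neq0$ we have $|\pa^\alpha\sigma|\leq C_\alpha r^{\delta-|\alpha|}$, and hence
\begin{equation}\label{sin}
|\pa^\alpha(r^\kappa\sin\sigma)|\leq C_\alpha r^{\kappa-(1-\delta)|\alpha|}\leq C_\alpha r^{-\rho|\alpha|}.
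\end{equation}
It follows that $|\pa^\alpha W|\leq C_\alpha\jap r^{m-\rho|\alpha|}$. For $n\geq3$ we have $|\pa^\alpha U|\leq C_\alpha\jap{x''}^{m+m|\alpha|/2}$, and
\begin{equation}\label{Ulow}
U\geq\jap{x''}^m/3\quad\text{if } r\leq\jap{x''}.
\end{equation}
Thus $V$ satisfies the bounds in Corollary~\ref{cor}, and the corollary follows from Theorem~\ref{main}.

We use the following standard consequences of these bounds (see \cite{RS,A}). The operator $H$ is positive and essentially self-adjoint on $C_c^\infty(\R^n)$, which is also a core for the form
\[
q(u)=\int e(u)\,dx,\qquad e(u)=|\nabla u|^2+V|u|^2 .
\]
The spectrum of $H$ is discrete, and the eigenfunctions belong to $\mathcal S(\R^n)$. By comparison with a harmonic oscillator, the number of eigenvalues below $\lambda$ is $O(\lambda^n)$.

The next lemma is obtained by integration by parts.

\begin{lem}\label{ident}
Let $u\in\mathcal S(\R^n)$.
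\begin{enumerate}
\item If $\zeta$ is a bounded real Lipschitz function, then
\begin{equation}\label{ims}
\Re(Hu,\zeta^2u)=q(\zeta u)-\|u\nabla\zeta\|^2 .
\end{equation}
In particular, if $0\leq\zeta\leq1$, then
\begin{equation}\label{cacc}
\int_{\{\zeta=1\}}e(u)\,dx\leq\|\zeta u\|\,\|Hu\|+\|u\nabla\zeta\|^2 .
\end{equation}
\item Let $Z=\sum Z_k\pa_k$ be a smooth real vector field whose coefficients and their derivatives are polynomially bounded, and let $T_Z=Z+\frac12\dv Z$. Then, for any $\lambda\in\R$, the quantity $Q_Z(u)=2\Re((H-\lambda)u,T_Zu)$ is given by
\begin{equation}\label{vir}
Q_Z(u)=\int\Bigl(2\Re\sum_{j,k}(\pa_jZ_k)\,\pa_ku\,\overline{\pa_ju}
-\bigl(\tfrac12\Delta\dv Z+ZV\bigr)|u|^2\Bigr)dx .
\end{equation}
\end{enumerate}
\end{lem}

If $F\in C_c^\infty((0,\infty))$ and $g(\tau)=F(\tau^2)$, then
\begin{equation}\label{cos}
F(H)=\frac1\pi\int_0^\infty\hat g(s)\cos(s\sqrt H)\,ds,\qquad \hat g(s)=\int e^{-is\tau}g(\tau)\,d\tau .
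\end{equation}
We fix $\psi\in C_c^\infty((1/2,2))$ with $\psi=1$ on $[3/4,5/4]$, and set $\Psi_R=\psi(R^{-m}H)$.

\begin{lem}\label{loc}
Let $\chi,\tilde\chi\in C_c^\infty(\R^n)$ with $\tilde\chi=1$ near $\supp\chi$. Then
\[
\|(1-\tilde\chi)\Psi_R\chi\|=O(R^{-\infty}),\qquad
\|\pa^\alpha\tilde\chi\Psi_R\|\leq C_\alpha R^{m|\alpha|/2}.
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{cos} and the finite propagation speed of $\cos(s\sqrt H)$. The second follows from $\|H^k\Psi_R\|\leq C_kR^{mk}$ by interior elliptic estimates and interpolation.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We decompose the spectrum into windows of width $R^\nu$ around the energy $R^m$, and write
\[
H_R=R^{-\nu}(H-R^m).
\]
The theorem reduces to the following estimate.

\begin{prop}\label{window}
Let $\eps_0$ be sufficiently small. Let $\chi\in C_c^\infty(\R^n;\R)$, let $I\subset(0,\infty)$ be compact, and let $\mathcal B$ be a bounded subset of $C_c^\infty((-1,1))$. Then
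\[
\|\chi\,e^{-itH}f(H_R)\,\chi\|=O(R^{-\infty}),
\]
uniformly in $t\in I$ and $f\in\mathcal B$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $f_0\in C_c^\infty((-1,1))$ with $\sum_{j\in\mathbb Z}f_0(\cdot-j)=1$. Set $\gamma=1-\nu/m$ and $N=2/\gamma$, and define $R_j$ by $NR_j^{m-\nu}=j$. For large $j$ we have $f_0(NH^\gamma-j)=f_j(H_{R_j})$, where
\[
f_j(\mu)=f_0\bigl(j((1+N\mu/j)^\gamma-1)\bigr)\longrightarrow f_0(2\mu)
\quad\text{in } C_c^\infty((-1,1)).
\]
The remaining terms of this partition of unity add up to a finite rank operator with smooth kernel. Proposition~\ref{window} applies also to the functions $(1+R_j^{\nu-m}\mu)^kf_j(\mu)$. Summing over $j$, we find
\[
\sup_{t\in I}\|\chi H^ke^{-itH}\chi\|<\infty
\]
for all $k$, $\chi$ and $I$. Now $H_x^kH_y^l(i\pa_t)^jE$ is the kernel of $H^{j+k+l}e^{-itH}$. By interior elliptic regularity, $\chi e^{-itH}\chi$ and all its $t$-derivatives are bounded from $H^{-M}(\R^n)$ to $H^M(\R^n)$ for every $M$, locally uniformly in $t>0$. Hence $E$ is smooth for $t>0$. The case $t<0$ follows from $E(-t,x,y)=\overline{E(t,y,x)}$.
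\end{proof}

The rest of this section is devoted to Proposition~\ref{window}.

\subsection{Slow propagation along the channel}\label{slow}

In free space, a wave of energy $R^m$ travels a distance of order $R^{m/2}\gg R$ in unit time. The walls keep it within a distance $O(R)$.

\begin{prop}\label{speed}
Let $\chi\in C_c^\infty(\R^n)$. Suppose $F=F_R$ is supported in $[\frac34R^m,\frac54R^m]$ and satisfies $|F^{(k)}|\leq C_k$ for all $k\geq0$, with $C_k$ independent of $R$. Then
\[
\|\one_{\{|x|\geq30R\}}F(H)\chi\|=O(R^{-\infty}),
\]
and the bound depends on $F$ only through the constants $C_k$.
\end{prop}

We first show that the walls are opaque. Let $\Pi_R=\one_{[0,2R^m]}(H)$, and set
\[
\mathcal Z_1=\{5R\leq r\leq9R,\ r^\kappa|\sin\sigma|\leq1\},\qquad
\mathcal Z_2=\{r\leq9R,\ |x''|\geq20R\}.
\]
The set $\mathcal Z_2$ is empty if $n=2$.

\begin{lem}\label{agmon}
We have $\|\one_{\mathcal Z_1\cup\mathcal Z_2}\Pi_R\|=O(R^{-\infty})$.
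\end{lem}

\begin{proof}
This is an Agmon estimate \cite{A}. Let $\mathcal G=\{V\leq3R^m\}$. On the set $\{r\geq4R,\ r^\kappa|\sin\sigma|\leq2\}$ we have $W\geq4^mR^m/5>3R^m$. By \eqref{sin} and \eqref{Ulow}, there is therefore $c>0$ such that $\dist(\mathcal Z_1\cup\mathcal Z_2,\mathcal G)\geq cR^\rho$. Set
\[
\varphi=\tfrac12R^{m/2}\min(\dist(x,\mathcal G),cR^\rho).
\]
Let $Hu=\lambda u$ with $\|u\|=1$ and $\lambda\leq2R^m$. By \eqref{ims} with $\zeta=e^\varphi$,
\[
\int(V-\lambda-|\nabla\varphi|^2)e^{2\varphi}|u|^2dx\leq0 .
\]
The factor in parentheses is at least $\frac34R^m$ outside $\mathcal G$. It is at least $-2R^m$ almost everywhere on $\mathcal G$, where $\varphi=0$. Hence $\|e^\varphi u\|\leq C$, and so
\[
\|\one_{\mathcal Z_1\cup\mathcal Z_2}u\|\leq C\exp(-cR^{\rho+m/2}/2).
\]
Since $\rho+m/2>0$ and $\Pi_R$ has rank $O(R^{mn})$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{speed}]
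We construct a function which measures the length along the channel. Let $[\sigma]\in[0,\pi)$ be the reduction of $\sigma$ modulo $\pi$, and set
\[
\Theta=r^\delta+[\sigma]\min(1,r^\kappa|\sin\sigma|),\qquad r\geq1.
\]
This function is locally Lipschitz, $|\nabla\Theta|\leq Cr^{-\rho}$, and $0\leq\Theta-r^\delta\leq\pi$. Where $r^\kappa|\sin\sigma|>1$, it differs from $\theta$ by a locally constant function, and hence $|\nabla\Theta|=1/r$ there. We set
\[
s_R=(9^\delta-6^\delta)R^{1+\delta},\qquad
\Phi=\min\bigl(R\,(\Theta-(6R)^\delta)_+,\,s_R\bigr),
\]
with $\Phi=0$ for $r\leq1$. For large $R$ we have $\Phi=0$ if $r\leq5R$, and $\Phi=s_R$ if $r\geq9R$. Moreover,
\begin{equation}\label{gradPhi}
|\nabla\Phi|\leq1\ \text{ outside }\mathcal Z_1,\qquad |\nabla\Phi|\leq CR^{1-\rho}\ \text{ on }\mathcal Z_1 .
\end{equation}

Let $\|u_0\|=1$ and $u(s)=\cos(s\sqrt H)\Psi_R\chi u_0$, which is a finite combination of eigenfunctions. For $s\geq0$, we consider the localized energy
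\[
\mathcal E(s)=\int\varphi(\Phi-s)\bigl(|\pa_su|^2+e(u)\bigr)dx,
\]
where $\varphi$ is smooth and non-decreasing, $\varphi=0$ on $(-\infty,0]$, and $\varphi=1$ on $[1,\infty)$. Since $\pa_su(0)=0$, Lemma~\ref{loc} and \eqref{cacc} give $\mathcal E(0)=O(R^{-\infty})$. Using $\pa_s^2u+Hu=0$ and \eqref{gradPhi}, we compute
\begin{align*}
\mathcal E'(s)&=-\int\varphi'(\Phi-s)\bigl(|\pa_su|^2+e(u)+2\Re\,\overline{\pa_su}\,\nabla u\cdot\nabla\Phi\bigr)dx\\
&\leq CR^{1-\rho}\|\one_{\mathcal Z_1}\pa_su\|\,\|\nabla u\| .
\end{align*}
We have $\pa_su=\Pi_R\pa_su$ and $\|\pa_su\|+\|\nabla u\|\leq CR^{m/2}$. By Lemma~\ref{agmon}, the last expression is $O(R^{-\infty})$ uniformly in $s$. Since $V\geq\eps_0$, we obtain
\begin{equation}\label{wave}
\|\one_{\{r\geq9R\}}\cos(s\sqrt H)\Psi_R\chi\|=O(R^{-\infty}),\qquad0\leq s\leq s_R-1 .
\end{equation}

We now apply \eqref{cos} to $F(H)=F(H)\Psi_R$. The bounds on $F$ imply
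\[
|\hat g(s)|\leq C_k'R^{m/2}(R^{m/2}/s)^k,\qquad k\geq0 .
\]
Since $1+\delta>m/2$, the integral over $s\geq s_R-1$ is $O(R^{-\infty})$. Together with \eqref{wave}, this gives $\|\one_{\{r\geq9R\}}F(H)\chi\|=O(R^{-\infty})$. The remaining part of $\{|x|\geq30R\}$ lies in $\mathcal Z_2$, where Lemma~\ref{agmon} applies.
\end{proof}

\subsection{Positive commutator estimate}\label{comm}

We choose a smooth odd function $h$ on $\R$ such that $h'>0$, and $h(r)=\delta^{-1}r^{1-\delta}$ for $r\geq1$. Both $h'(r)$ and $h(r)/r$ are comparable to $\jap r^{-\delta}$. We set
\[
X'=\pa_\theta+h(r)\pa_r,\qquad X=X'+a\,x''\cdot\nabla'',\qquad a=\eps_1R^{-\delta},
\]
where $\eps_1\in(0,1]$ is fixed below. The vector field $X$ is smooth and globally Lipschitz on $\R^n$. It is tangent to the walls:
\begin{equation}\label{tan}
X\sigma=0\quad\text{for } r\geq1 .
\end{equation}
We also write
\[
\zeta=\zeta_0\bigl(|x|/(30R)\bigr),\qquad \mathcal H_R=\operatorname{Ran}\one_{[-4,4]}(H_R).
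\]
If $v\in\mathcal H_R$, $\|v\|=1$ and $R$ is large, then $v\in\mathcal S(\R^n)$ and
\begin{equation}\label{apri}
\|(H-R^m)v\|\leq4R^\nu,\qquad R^m/2\leq q(v)\leq\|Hv\|\leq2R^m .
\end{equation}

\begin{prop}\label{mourre}
One can choose $\eps_1>0$ so that the following holds if $\eps_0$ is sufficiently small. For large $R$ and all $v\in\mathcal H_R$,
\[
Q_X(v)\geq\frac{\eps_1}{4}R^{m-\delta}\|v\|^2-CR^m\|\zeta v\|\,\|v\| .
\]
\end{prop}

The height of the walls increases along $X$, so they contribute a negative term to $Q_X$. It is controlled by the next lemma, which we prove in Appendix~\ref{appa}.

\begin{lem}\label{thin}
For each fixed $\eps_0$, as $R\to\infty$,
\[
\int_{r\leq60R}\jap r^{-\delta}W|v|^2dx=o(R^{m-\delta}),
\]
uniformly in $v\in\mathcal H_R$ with $\|v\|=1$.
\end{lem}

The term $U$, in contrast, contributes a positive term.

\begin{lem}\label{axis}
Let $c_0>0$. There is $c_1>0$ such that, for $v\in\mathcal S(\R^n)$,
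\[
\int\bigl(c_0\jap r^{-\delta}|\nabla'v|^2-(X'U)|v|^2\bigr)dx\geq c_1\int\jap x^{-\delta}U|v|^2dx .
\]
\end{lem}

\begin{proof}
We may assume $n\geq3$. Let $\varrho=\jap{x''}^{-m/2}\leq1$. Then
\[
-X'U=\frac\delta3\,\frac{S}{1+S}\,\frac{rh(r)}{r^2+\varrho^2}\,U\geq0 .
\]
We claim that $\jap r^{-\delta}\min(S,1)\geq c\jap x^{-\delta}$. If $r\geq\jap{x''}$, then $S\geq1$. If $1\leq r\leq\jap{x''}$, then $S\geq(r/\jap{x''})^\delta$. If $r\leq1$, then $S\geq\jap{x''}^{-\delta(1+m/2)/3}\geq\jap{x''}^{-\delta}$. This proves the claim, and hence
\[
-X'U\geq c\jap x^{-\delta}U\quad\text{for } r\geq\varrho .
\]
In the region $r\leq2\varrho$, the function $U$ is comparable to $\varrho^{-2}$, and $\jap x$ is comparable to $\jap{x''}$. For fixed $x''$, the Poincar\'e inequality on a disc gives
\[
\varrho^{-2}\int_{r\leq\varrho}|v|^2dx'\leq C\varrho^{-2}\int_{\varrho\leq r\leq2\varrho}|v|^2dx'+C\int_{r\leq2\varrho}|\nabla'v|^2dx' .
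\]
We multiply this by $\jap{x''}^{-\delta}\leq1$ and integrate in $x''$. This bounds the contribution of $\{r\leq\varrho\}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mourre}]
Let $\|v\|=1$. The constants $c_0,c_1,C_1,C_2$ below are independent of $\eps_0$, $\eps_1$ and $R$. We use \eqref{vir} with $Z=X$. The rotation $\pa_\theta$ does not contribute to the first term of the integrand, and this term is at least
\[
2c_0\jap r^{-\delta}|\nabla'v|^2+2a|\nabla''v|^2
\]
with some $c_0\in(0,1]$. The function $\Delta\dv X$ is bounded. By \eqref{tan}, $X$ acts on $W$ as $h(r)\pa_r$ at fixed $\sigma$ when $r\geq1$. Thus
\begin{gather*}
|XW|\leq C_1(1+\jap r^{-\delta}W),\qquad |X\jap r^m|\leq C_1\jap r^{m-\delta},\\
|x''\cdot\nabla''U|\leq C_1U .
\end{gather*}
Let $c_1$ be as in Lemma~\ref{axis}. We fix $\eps_1$ so small that, for $R\geq1$ and $|x|\leq60R$,
\[
c_0\jap r^{-\delta}\geq a,\qquad c_1\jap x^{-\delta}\geq(C_1+1)a .
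\]
After applying Lemma~\ref{axis}, the terms involving $\nabla v$ and $U$ are bounded from below by $a(|\nabla v|^2+U|v|^2)$ in this ball, and by $-Ce(v)$ outside it. Adding and subtracting the remaining terms of $a\,q(v)$, we obtain
\begin{align*}
Q_X(v)\geq a\,q(v)&-C_2\int_{|x|\leq60R}\jap r^{-\delta}\bigl(\eps_0\jap r^m+W\bigr)|v|^2dx\\
&-C\int_{|x|\geq60R}e(v)\,dx-C .
\end{align*}
By \eqref{apri}, $a\,q(v)\geq\eps_1R^{m-\delta}/2$. By Lemma~\ref{thin}, the first integral is at most $(61^m\eps_0+o(1))R^{m-\delta}$. By \eqref{cacc} and \eqref{apri}, the second is at most $2R^m\|\zeta v\|+CR^{-2}$. The assertion follows if $61^mC_2\,\eps_0\leq\eps_1/8$.
\end{proof}

\subsection{Escape from compact sets}\label{esc}

We now fix $\eps_0$ and $\eps_1$ as in Proposition~\ref{mourre}. The flow of $X$ induces a unitary group $e^{i\tau A}$ which preserves $C_c^\infty(\R^n)$, and $iA=T_X$ on $\mathcal S(\R^n)$. We set
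\[
A_R=R^{\nu-m}A .
\]
For a bounded operator $B$, we write $B(\tau)=e^{-i\tau A_R}Be^{i\tau A_R}$. We call an $R$-dependent operator $B$ \emph{regular} if $B(\tau)$ is $C^\infty$ in the norm topology, and $B(\tau)$ and each of its derivatives are bounded uniformly for large $R$. Sums and products of regular operators are regular.

\begin{lem}\label{reg}
Multiplication by $\zeta$ is regular. If $f\in C_c^\infty(\R)$, then $f(H_R)$ is regular, uniformly for $f$ in bounded sets.
\end{lem}

\begin{proof}
The first claim holds since $|X^k\zeta|\leq C_k$.

By \eqref{tan} and the formulas for $W$ and $U$, we have $|X^kV|\leq C_kV$. The rotation $\pa_\theta$ commutes with $\Delta$ and with $X-\pa_\theta$. The coefficients of $h(r)\pa_r$ are classical symbols of order at most one in $x'$, and those of $a\,x''\cdot\nabla''$ are linear. Hence, for $u\in C_c^\infty(\R^n)$,
\[
\frac{d^k}{d\tau^k}q(e^{i\tau A}u)\Big|_{\tau=0}
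=\int\Bigl(\sum_{j,l}c_{kjl}\,\pa_ju\,\overline{\pa_lu}+\bigl(c_k+(-X)^kV\bigr)|u|^2\Bigr)dx,
\]
with functions $c_{kjl}$ and $c_k$ bounded uniformly in $R$. The right-hand side is bounded in modulus by $C_kq(u)$.

By the group property and Gronwall's inequality, $q(e^{i\tau A}u)\leq e^{C|\tau|}q(u)$. Thus $e^{i\tau A}$ preserves the form domain, and the forms $q(e^{i\tau A}\cdot)$ depend smoothly on $\tau$, with derivatives bounded by $C_kq$ for $|\tau|\leq1$. Let $K=(R^{-m}H+1)^{-1}$. Differentiating the inverse, we see that $e^{-i\tau A}Ke^{i\tau A}$ is norm smooth, with derivatives bounded uniformly in $R$. By Duhamel's formula, the $k$-th derivative of $e^{-i\tau A}e^{i\xi K}e^{i\tau A}$ is then $O(\jap\xi^k)$.

Finally, $f(H_R)=\tilde f(K)$ with $\tilde f(\mu)=f(R^{m-\nu}(\mu^{-1}-2))$. This function is supported in an interval of length $O(R^{\nu-m})$ around $1/2$, and its $k$-th derivative is $O(R^{(m-\nu)k})$. Hence its Fourier transform, multiplied by $\jap\xi^k$, has $L^1$-norm $O(R^{(m-\nu)k})$. The claim follows by Fourier inversion, since $A_R=R^{\nu-m}A$.
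\end{proof}

The time-dependent estimate that we need is the following. It is proved in Appendix~\ref{appb}.

\begin{lem}\label{abstract}
Let $\mathcal A$ be a self-adjoint operator, and let $G$ and $\Gamma\geq0$ be bounded self-adjoint operators. Set $B=G-i\Gamma$. Suppose that $B(\tau)=e^{-i\tau\mathcal A}Be^{i\tau\mathcal A}$ is norm smooth with $\|B^{(k)}(\tau)\|\leq C_k$ for $k\geq1$. Suppose also that $G'=\frac{d}{d\tau}e^{-i\tau\mathcal A}Ge^{i\tau\mathcal A}|_{\tau=0}$ satisfies
\begin{equation}\label{hyp}
(G'v,v)\geq\vartheta\|v\|^2-C_0\|\Gamma^{1/2}v\|\,\|v\|\quad\text{for all }v .
\end{equation}
Then there are positive constants $c$, $\vartheta_0$ and $C'_N$, depending only on the sequence $(C_k)_{k\geq0}$, with the following property. If $0<\vartheta\leq\vartheta_0$, $s\geq0$ and $P=\one_{[-\vartheta s/8,\,\vartheta s/8]}(\mathcal A)$, then for every $N$,
\[
\|Pe^{-isB}P\|\leq e^{-c\vartheta^2s}+\bigl(\exp(C'_N\vartheta^Ns)-1\bigr).
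\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{window}]
We choose real functions $g,f_1,f_2\in C_c^\infty(\R)$ such that
\begin{itemize}
\item $g(\mu)=\mu$ on $[-4,4]$;
\item $f_1=1$ on $[-1,1]$;
\item $0\leq f_2\leq1$, $\supp f_2\subset(-4,4)$, and $f_2=1$ on $[-1,1]$.
\end{itemize}
We set
\[
G=g(H_R),\qquad \Gamma=(1-f_2(H_R))^2+\zeta^2,\qquad B=G-i\Gamma .
\]
By Lemma~\ref{reg}, $B$ is regular.

\emph{Step 1: the hypothesis \eqref{hyp}.} Let $\mathcal A=A_R$ and $\vartheta=\eps_1R^{-\delta}/4$. If $v_0\in\mathcal H_R$, then $Gv_0=H_Rv_0$. By Proposition~\ref{mourre},
\[
(G'v_0,v_0)=2\Re(Gv_0,iA_Rv_0)=R^{-m}Q_X(v_0)\geq\vartheta\|v_0\|^2-C\|\zeta v_0\|\,\|v_0\| .
\]
For general $v$, let $v_0=f_2(H_R)v$. Both $\|v-v_0\|$ and $\|\zeta v\|$ are at most $\|\Gamma^{1/2}v\|$, and $G'$ is uniformly bounded. Hence \eqref{hyp} holds with $C_0$ independent of $R$.

Let $t\in I$ and $s=R^\nu t$, and let $P$ be as in Lemma~\ref{abstract}. Since $\nu>2\delta$, the quantity $\vartheta^2s$ grows like a positive power of $R$. Therefore
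\begin{equation}\label{s1}
\|Pe^{-isB}P\|=O(R^{-\infty}).
\end{equation}

\emph{Step 2: the damping is not felt.} Let $f\in\mathcal B$, and consider $u(s')=e^{-is'H_R}f(H_R)\chi u_0$ for $0\leq s'\leq s$ and $\|u_0\|=1$. Then $(1-f_2(H_R))u=0$, and
\[
i\pa_{s'}u=Gu=Bu+i\zeta^2u .
\]
Since $R^{-\nu}s'$ is bounded, the functions $\lambda\mapsto e^{-is'R^{-\nu}(\lambda-R^m)}f(R^{-\nu}(\lambda-R^m))$ satisfy the assumptions of Proposition~\ref{speed} uniformly. Thus $\|\zeta^2u(s')\|=O(R^{-\infty})$. Since $e^{-is'B}$ is a contraction, Duhamel's formula gives
\begin{equation}\label{s2}
\|(e^{-isH_R}-e^{-isB})f(H_R)\chi\|=O(R^{-\infty}).
\end{equation}

\emph{Step 3: localization in $A_R$.} Let $f\in\mathcal B\cup\{f_1\}$, and let $\tilde\chi$ be as in Lemma~\ref{loc}. For large $R$ we have $f(H_R)=f(H_R)\Psi_R$, and so
\[
f(H_R)\chi=f(H_R)\tilde\chi\Psi_R\chi+O(R^{-\infty}).
\]
The coefficients of $A$ and their derivatives are bounded on $\supp\tilde\chi$, uniformly in $R$. By Lemma~\ref{loc}, $\|A_R^j\tilde\chi\Psi_R\|\leq C_jR^{(\nu-m/2)j}$. The iterated commutators of $A_R$ with $f(H_R)$ are uniformly bounded by Lemma~\ref{reg}. Hence
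\[
\|A_R^kf(H_R)\tilde\chi\Psi_R\|\leq C_k(1+R^{\nu-m/2})^k .
\]
On the other hand, $\vartheta s/8\geq cR^{\nu-\delta}$. Since $\delta<\nu$ and $\delta<m/2$, we conclude that
\begin{equation}\label{s3}
\|(1-P)f(H_R)\chi\|=O(R^{-\infty}).
\end{equation}

For $f\in\mathcal B$ we have $f=f_1f$. By \eqref{s2} and \eqref{s3},
\[
\chi e^{-isH_R}f(H_R)\chi=(f_1(H_R)\chi)^*\,Pe^{-isB}P\,f(H_R)\chi+O(R^{-\infty}).
\]
This is $O(R^{-\infty})$ by \eqref{s1}. Since $e^{-isH_R}=e^{itR^m}e^{-itH}$, the proposition is proved.
\end{proof}

\appendix

\section{The mass on the walls}\label{appa}

Here we prove Lemma~\ref{thin}. Let $v\in\mathcal H_R$ with $\|v\|=1$. For $0<\eps<1$, we set
\[
\Omega=\{\eps R\leq r\leq60R,\ r^\kappa|\sin\sigma|\leq1/\eps\}.
\]
On $\{r\leq60R\}\setminus\Omega$ we have $\jap r^{-\delta}W\leq C(\eps^{m-\delta}+\eps^2)R^{m-\delta}$, and on $\Omega$ we have $\jap r^{-\delta}W\leq CR^{m-\delta}$. Here $C$ is independent of $\eps$. It therefore suffices to show that, for each fixed $\eps$,
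\begin{equation}\label{goal}
\|\one_\Omega v\|=o(1)\quad\text{as } R\to\infty,
\end{equation}
uniformly in $v$. From now on, constants may depend on $\eps$.

We introduce four lengths:
\[
b=R^{1-\delta},\qquad w=R^\rho,\qquad \ell_0=R^{\rho/2-m/4},\qquad \ell=\ell_0\log R .
\]
The first two are the width of the channel and the thickness of a wall. The third is the quantum length scale at the crest of a wall. Note that $w=bR^{-\kappa}$, $\ell_0^{-4}=R^m/w^2$, and
\[
R^{-m/2}\ll\ell_0\ll\ell\ll w\ll b\ll R .
\]
We use the transversal coordinate $p=b\sin\sigma$. Where $r$ is comparable to $R$, it satisfies $|\pa^\alpha p|\leq C_\alpha b^{1-|\alpha|}$. The set $\Omega$ is contained in
\[
\Omega'=\{\eps R/2\leq r\leq70R,\ |p|\leq\eps^{-1-\kappa}w\}.
\]
Since $w\ll b$, we have $|\nabla p|\geq c>0$ on $\Omega'$.

\emph{Step 1: a multiplier estimate.} Let $\beta\in C_c^\infty((0,\infty))$ be non-negative and equal to $1$ on $[\eps/2,70]$. We set
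\[
\varphi=(p^2+\ell^2)^{1/2},\qquad Z=\beta(r/R)\,\nabla\varphi .
\]
Then $|Z|\leq C$, $|\dv Z|\leq C\ell^{-1}$, $|\Delta\dv Z|\leq C\ell^{-3}$, and
\[
\pa_jZ_k=\beta(r/R)\,\frac{\ell^2}{\varphi^3}\,\pa_jp\,\pa_kp+O(b^{-1}).
\]
On the support of $Z$ we may write $W=r^m/(1+r^{2\kappa}p^2/b^2)$. Differentiating in $p$ and in $r$, we find
\[
-ZW=\beta(r/R)\,|\nabla p|^2\,\frac{2r^{m+2\kappa}p^2}{b^2\varphi\,(1+r^{2\kappa}p^2/b^2)^2}+O(R^{m-1}).
\]
The first term on the right is non-negative, and it is at least $c\,\ell_0^{-4}p^2/\varphi$ on $\Omega'$. The other parts of the potential satisfy $|Z(\eps_0\jap r^m+U)|\leq CV/R$.

By \eqref{apri}, we have $\|T_Zv\|\leq CR^{m/2}$, and so $|Q_Z(v)|\leq CR^{\nu+m/2}$. We substitute these bounds into \eqref{vir} and use $q(v)\leq2R^m$. This gives
\begin{equation}\label{mor}
\int_{\Omega'}\Bigl(\frac{\ell^2}{\varphi^3}|\nabla p\cdot\nabla v|^2+\frac{p^2}{\ell_0^4\,\varphi}|v|^2\Bigr)dx\leq CM,
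\end{equation}
where
\[
M=R^{\nu+m/2}+R^{m-1+\delta}+\ell^{-3}.
\]
By \eqref{par}, we have $m-1+\delta<\nu+m/2$ and $\nu+3\rho/2-m/4<0$. Hence
\begin{equation}\label{small}
\ell_0^2\,\ell\,M\leq2R^{\nu+3\rho/2-m/4}\log R+(\log R)^{-2}=o(1).
\end{equation}
If $|p|\geq\ell_0$, then $p^2/\varphi\geq\ell_0^2/(2\ell)$. If $|p|\leq2\ell_0$, then $\ell^2/\varphi^3\geq c/\ell$. Thus \eqref{mor} and \eqref{small} imply
\begin{equation}\label{two}
\int_{\Omega'\cap\{|p|\geq\ell_0\}}|v|^2dx+\ell_0^2\int_{\Omega'\cap\{|p|\leq2\ell_0\}}|\nabla p\cdot\nabla v|^2dx=o(1).
\end{equation}

\emph{Step 2: the crest.} It remains to treat the region $|p|\leq\ell_0$. Let $\beta_1\in C_c^\infty((\eps/2,70);[0,1])$ be equal to $1$ on $[\eps,60]$, and let $\beta_2\in C_c^\infty((-2,2);[0,1])$ be equal to $1$ on $[-1,1]$. The vector field
\[
Y=\beta_1(r/R)\,\beta_2(p/\ell_0)\,p\,\nabla p
\]
is supported in $\Omega'\cap\{|p|\leq2\ell_0\}$, and it satisfies
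\[
\dv Y\geq c\,\one_{\Omega\cap\{|p|\leq\ell_0\}}-C\,\one_{\Omega'\cap\{|p|\geq\ell_0\}}-C\ell_0/b .
\]
Integration by parts gives
\[
\int(\dv Y)|v|^2dx=-2\Re\int\bar v\;Y\cdot\nabla v\,dx
\leq4\ell_0\,\|\one_{\Omega'\cap\{|p|\leq2\ell_0\}}\nabla p\cdot\nabla v\| .
\]
By \eqref{two}, it follows that $\|\one_{\Omega\cap\{|p|\leq\ell_0\}}v\|=o(1)$. Together with \eqref{two}, this proves \eqref{goal}, and hence Lemma~\ref{thin}. \qed

\section{The abstract escape estimate}\label{appb}

Here we prove Lemma~\ref{abstract}. We would like to use $e^{-2\eps\mathcal A}$ as a decaying observable. To make this possible, we first approximate $B$ by an operator which is analytic with respect to $\mathcal A$.

Let $\phi\in\mathcal S(\R)$ be such that $\hat\phi\in C_c^\infty(\R)$ and $\hat\phi=1$ near $0$. Then $\int\phi=1$, and all higher moments of $\phi$ vanish. Moreover, $\phi$ is entire, and its $L^1$-norms on horizontal lines are locally uniformly bounded. We set
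\[
\tilde B(z)=\int_\R\phi(\tau-z/\vartheta)\,B(\vartheta\tau)\,d\tau,\qquad z\in\mathbb C .
\]
This is an entire function of $z$, and $\tilde B(z)=e^{-iz\mathcal A}\tilde B(0)e^{iz\mathcal A}$ for real $z$. Its derivatives are given by the same formula with $B$ replaced by $B^{(k)}$. Hence $\|\tilde B''(z)\|\leq C$ for $|\Im z|\leq\vartheta$. By Taylor's formula and the vanishing of the moments,
\begin{equation}\label{approx}
\|\tilde B(0)-B\|+\|\tilde B'(0)-B'(0)\|\leq C'_N\vartheta^N
\end{equation}
for every $N$.

Let $\eps=4c\vartheta$ with $0<c\leq1/4$. Then
\[
\tilde B(-i\eps)=B-i\eps B'(0)+O(\eps^2+\vartheta^3).
\]
We have $B'(0)=G'-i\Gamma'$, where $G'$ and $\Gamma'$ are self-adjoint. Thus, for $\|v\|=1$, the hypothesis \eqref{hyp} gives
\begin{align*}
-\Im(\tilde B(-i\eps)v,v)&\geq\|\Gamma^{1/2}v\|^2+\eps(G'v,v)-C(\eps^2+\vartheta^3)\\
&\geq\eps\vartheta-C_0^2\eps^2/4-C(\eps^2+\vartheta^3).
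\end{align*}
If we choose first $c$ and then $\vartheta_0$ small enough, the right-hand side is at least $\eps\vartheta/2$. Consequently,
\[
\|e^{-is\tilde B(-i\eps)}\|\leq e^{-\eps\vartheta s/2},\qquad s\geq0 .
\]

The identity
\[
Pe^{-is\tilde B(0)}P=(Pe^{iz\mathcal A})\,e^{-is\tilde B(z)}\,(e^{-iz\mathcal A}P)
\]
holds for real $z$. It holds for all $z\in\mathbb C$, since both sides are entire. At $z=-i\eps$, each outer factor has norm at most $e^{\eps\vartheta s/8}$. Therefore
\[
\|Pe^{-is\tilde B(0)}P\|\leq e^{-\eps\vartheta s/4}=e^{-c\vartheta^2s}.
\]
Finally, $e^{-isB}$ is a contraction semigroup, so the Dyson expansion and \eqref{approx} give
\[
\|e^{-is\tilde B(0)}-e^{-isB}\|\leq\exp(C'_N\vartheta^Ns)-1 .
\]
The last two estimates prove the lemma. \qed

\end{document}
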